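\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Pic}{\mathrm{Pic}}

\begin{document}

\title[Secant spaces and the Ein--Niu bound]{Secant spaces and the Ein--Niu bound\\ for higher conormal bundles of a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a line bundle $L$ on a curve of genus $g \ge 2$, the higher conormal bundle $R^k(L)$ is the kernel of the evaluation of $k$-jets of sections of $L$. Ein and Niu showed that it satisfies interpolation, up to dualizing and twisting, when $\deg L \ge (k^2+2k+2)g+k$. Its semistability throughout this range has remained open for $g \ge 3$. We prove it for every $k$ and every $L$ on a general curve. On an arbitrary curve we prove stability for $\deg L \ge 3g(k+1)^2-2g+k+3$ and $k \ge 1$, whereas the previous bound, due to Du and Sun, has order $g^2k^4$. The second result follows from a restriction theorem for Picard bundles which applies to any curve generating the Jacobian.
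\end{abstract}
\maketitle

\section{Introduction}

Let $L$ be a line bundle of degree $d$ on a smooth complex projective curve $C$ of genus $g \ge 2$. For $k \ge 0$ and $d \ge 2g+k$, the {\it $k$-th conormal bundle} $R^k(L)$ is given by the exact sequence
\[
0 \to R^k(L) \to H^0(C,L) \otimes \cO_C \to P^k(L) \to 0,
\]
where $P^k(L)$ is the bundle of principal parts of order $k$. Thus $R^0(L)$ is the syzygy bundle of $L$, and $R^1(L)^* \otimes L$ is the normal bundle of $C$ in the embedding given by $|L|$. If we put
\[
m = k+1, \qquad A = gm^2, \qquad r = d-g-k,
\]
then $R^k(L)$ has rank $r$ and slope $-m-A/r$.

Ein and Lazarsfeld \cite{EL} proved that $R^0(L)$ is semistable for $d \ge 2g$ and stable for $d \ge 2g+1$. They conjectured that $R^k(L)$ is semistable once $d$ exceeds a bound depending only on $g$ and $k$. A natural candidate for this bound comes from the work of Ein and Niu.

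\begin{proposition} {\rm (\cite{EN}, Theorem 1.2 and Corollary 1.4)} \
Suppose that $L$ is very ample and $r \ge A$, that is,
\begin{equation} \label{ENbound}
d \ge (k^2+2k+2)g+k.
\end{equation}
Then $R^k(L)^* \otimes L$ satisfies interpolation. If $r = A$, then $R^k(L)$ is semistable. \qed
\end{proposition}

For $r>A$ the slope is not an integer, and interpolation no longer implies semistability. The conjecture of Ein and Lazarsfeld was recently proved by Du and Sun, with a much larger bound.

\begin{proposition} \label{DuSun} {\rm (\cite{DS}, Theorems A, B and C)} \
The bundle $R^k(L)$ is stable if $r \ge A(A+1)$. It is semistable if $r$ is a positive multiple of $A$, and also if $g=2$ and $r \ge A$. \qed
\end{proposition}

Semistability in the whole range (\ref{ENbound}) is left open in \cite{DS} for $g \ge 3$. Our first result settles this problem for a general curve. No generality is required of the line bundle.

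\begin{theorem} \label{general}
Fix $g \ge 2$ and $k \ge 0$, and let $C$ be a general curve of genus $g$. Then $R^k(L)$ is semistable for every line bundle $L$ whose degree satisfies {\rm (\ref{ENbound})}.
\end{theorem}

For special curves we do not reach (\ref{ENbound}), but we come within a factor of three.

\begin{theorem} \label{every}
Let $C$ be any smooth curve of genus $g \ge 2$, and let $k \ge 1$. Then $R^k(L)$ is stable whenever $r \ge 3A-3g+3$, that is,
\[
d \ge 3g(k+1)^2-2g+k+3.
\]
\end{theorem}

For instance, the normal bundle of a linearly normal curve is stable if $d \ge 10g+4$, and on a general curve it is semistable if $d \ge 5g+1$. The bound in Proposition \ref{DuSun} is $16g^2+5g+1$. We refer to \cite{CLV} for a survey on the stability of normal bundles.

As observed in \cite{EL} for elliptic curves and in \cite{DS} in general, $R^k(L)$ is a twist of the pullback of a Picard bundle along $m$ times the Abel map. Kempf \cite{Ke} and Ein and Lazarsfeld \cite{EL} showed that Picard bundles are stable on the Jacobian. We prove that they remain stable on {\it every} curve $X$ which generates the Jacobian, as soon as the line bundles parameterized have degree at least three times the theta degree of $X$ (Theorem \ref{restriction}). The main point is that a subbundle of degree $-a$ gives a linear system on $C$ on which certain divisors, cut out by theta divisors, impose at most $a$ conditions. Differentiating this family of secant spaces shows that their multiples impose even fewer conditions than one would expect.

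The use of secant spaces to bound the degrees of subbundles goes back to Lange and Narasimhan \cite{LN}, and it was combined with Terracini's lemma in higher rank by Choe and Hitching \cite{CH}. For Theorem \ref{general} we use the easy half of Faltings' cohomological criterion \cite{Fa}, and we exchange the two factors of $C \times C$ as in \cite{EN} and \cite[\S 6]{DS}.

Section 2 introduces the restricted Picard bundles and gives a first estimate for the slopes of their subsheaves. This estimate misses semistability by a term of size $g-1$.

Section 3 constructs the secant spaces and studies how they move.

Section 4 recovers the missing $g-1$ from an argument of Terracini type and a linear form of Kneser's addition theorem.

Section 5 contains the proof of the restriction theorem, and hence of Theorem \ref{every}.

Section 6 proves Theorem \ref{general}. The required test bundle is built by elementary transformations on a rational curve with $g$ elliptic tails.

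\section{Restricted Picard bundles}

Let $X$ be a second smooth connected projective curve, of genus $g_X$. Denote by $p$ and $q$ the projections of $X \times C$ to $X$ and $C$. For a line bundle $\cL$ on $X \times C$, write
\[
\cL_x = \cL|_{\{x\} \times C}, \qquad \cL^z = \cL|_{X \times \{z\}}.
\]
We always assume that $\deg \cL^z = 0$, which can be arranged by twisting with a line bundle from $X$. Put
\[
h = \deg \cL_x, \qquad r = h-g+1, \qquad A = -\tfrac{1}{2} c_1(\cL)^2.
\]
The maps $x \mapsto \cL_x$ and $z \mapsto \cL^z$ induce mutually dual homomorphisms
\[
\gamma: J_X \to J_C, \qquad \gamma^t: J_C \to J_X.
\]
If $h \ge 2g-1$, then $R = p_* \cL$ is a vector bundle with fibers $H^0(C, \cL_x)$. Up to a twist, it is the pullback of the Picard bundle along $X \to \Pic^h(C)$. By Riemann--Roch on $X \times C$, it has rank $r$ and degree $-A$.

\begin{definition}
We call $\cL$ {\it generating} if $\gamma$ is surjective. In this case $\gamma^t$ has finite kernel and $g_X \ge g$.
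\end{definition}

The notation agrees with that of the introduction in the following sense.

\begin{lemma} \label{jets}
Let $X = C$ and $x_0 \in C$, and let $\Delta$ be the diagonal. Then
\[
\cL = p^* \cO_C(mx_0) \otimes q^* L \otimes \cO(-m\Delta)
\]
is generating, with $h = d-m$ and $A = gm^2$, and $p_* \cL \cong R^k(L)(mx_0)$.
\end{lemma}

\begin{proof}
We have $\cL_x = L(-mx)$ and $\cL^z = \cO_C(mx_0-mz)$, so $\gamma$ is multiplication by $-m$. Since $\Delta^2 = 2-2g$, we get $c_1(\cL)^2 = -2gm^2$. The last claim follows from $P^k(L) = p_*(q^*L|_{m\Delta})$.
\end{proof}

The next lemma is an instance of the relation between slopes of conormal bundles and nef classes on a product of curves, studied in \cite{FM}. It needs no hypothesis on $h$.

\begin{lemma} \label{nef}
Let $V \subset p_* \cL$ be a nonzero subsheaf with $\mu(V) > -1$. Then $-\mu(V) \, h \ge A$.
\end{lemma}

\begin{proof}
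As $\cL_x$ has sections, $h \ge 0$. So we may replace $V$ by its maximal destabilizing subsheaf, and assume that $V$ is semistable of slope $-\nu$ with $\nu < 1$. The twist of $V$ by a $\mathbb{Q}$-divisor of degree $\nu$ is then nef (\cite{La}, Proposition 6.4.11).

On a suitable blow-up of $X \times C$, the image of the nonzero map $p^*V \to \cL$ becomes a line bundle, and the same twist of this line bundle is nef. Pushing its class forward to $X \times C$, we obtain a nef class
\[
D = c_1(\cL) - B + \nu \, [\{x\} \times C],
\]
where $B$ is effective or zero. Intersecting with $X \times \{z\}$ gives $B \cdot (X \times \{z\}) \le \nu < 1$. Hence $\nu \ge 0$, and $B$ is a sum of $n \ge 0$ fibers of $q$. Therefore
\[
0 \le D^2 = -2A + 2\nu(h-n) \le -2A + 2\nu h. \qedhere
\]
\end{proof}

The semistability of $R$ is the same inequality with $r = h-(g-1)$ in place of $h$.

\section{Secant spaces and theta divisors}

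In Sections 3 to 5 we assume that $\cL$ is generating and $h \ge 2g-1$. Let $\Theta \subset \Pic^{g_X-1}(X)$ be the theta divisor, and consider
\[
\cZ = \{ (N,z) \in \Pic^{g_X-1}(X) \times C \ : \ N \otimes \cL^z \in \Theta \} \ \cong \ \Theta \times C.
\]
This is an integral variety. Let $\Gamma_N \subset C$ be its fiber over $N$, which is a divisor for general $N$.

\begin{lemma} \label{Gamma}
Over a dense open set $\Omega \subset \Pic^{g_X-1}(X)$, the projection of $\cZ$ is a connected finite \'etale cover $\cZ_\Omega \to \Omega$ of degree $A$. The map $\Omega \to \Pic^A(C)$ given by $N \mapsto \cO_C(\Gamma_N)$ is dominant. In particular, $A \ge g$.
\end{lemma}

\begin{proof}
For general $N$ we have $q_*(\cL \otimes p^*N) = 0$, and $R^1q_*(\cL \otimes p^*N)$ is a torsion sheaf whose associated divisor is $\Gamma_N$. Thus
\[
\deg \Gamma_N = -\chi(\cL \otimes p^*N) = -\chi(R \otimes N) = A,
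\]
and $\cO_C(-\Gamma_N) = \det Rq_*(\cL \otimes p^*N)$. Replacing $N$ by $N(x-x')$ multiplies this determinant by $\cL_x \otimes \cL_{x'}^{-1}$. Hence
\[
\cO_C(\Gamma_{N \otimes \eta}) \cong \cO_C(\Gamma_N) \otimes \gamma(\eta)^{-1} \qquad \text{for } \eta \in J_X,
\]
which gives the dominance. A general line bundle of degree $A$ is therefore effective, so $A \ge g$. The first claim now follows from generic smoothness.
\end{proof}

We will shrink $\Omega$ freely. The following lemma converts the degree of a subbundle into a statement on secant spaces.

\begin{lemma} \label{secant}
Let $F \subset R$ be a subbundle of degree $-a$. For a general pair $(x,N)$, the divisor $\Gamma_N$ imposes at most $a$ conditions on the linear system $F_x \subset H^0(C, \cL_x)$.
\end{lemma}

\begin{proof}
Let $N \in \Omega$. Since $H^0(X, F \otimes N) \subset H^0(X \times C, \cL \otimes p^*N) = 0$, Riemann--Roch and Serre duality give
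\[
\dim \mathrm{Hom}(F, K_X \otimes N^{-1}) = a.
\]
For $z \in C$, let $\lambda_z: F \to \cL^z$ be the evaluation at $z$. For $z \in \Gamma_N$ we have $H^1(X, N \otimes \cL^z) \ne 0$, so there is a nonzero map $s_z: \cL^z \to K_X \otimes N^{-1}$. The compositions $s_z \circ \lambda_z$ span a space of dimension at most $a$. If no $s_z$ vanishes at $x$, the same is true of the functionals $\lambda_z(x)$ on $F_x$.
\end{proof}

We also need to know that the points of $\Gamma_N$ move with enough freedom. By a {\it system of blocks} we mean a partition of the fibers of $\cZ_\Omega \to \Omega$ which is locally constant, and hence invariant under monodromy. As $\cZ_\Omega$ is connected, all the blocks have the same size.

\begin{lemma} \label{blocks}
Consider a system of blocks of size $n \ge 2$. Then the blocks form an irreducible family of dimension at least $g$ in the symmetric product $C^{(n)}$.
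\end{lemma}

\begin{proof}
The variety $\cZ$ is birational to $X^{(g_X-1)} \times C$, a pair $(D,z)$ corresponding to $N = \cO_X(D) \otimes (\cL^z)^{-1}$. Let $B(D,z)$ be the block of $\Gamma_N$ containing $z$. Every block has this form, which gives the irreducibility.

The rational map $(D,z) \mapsto \cO_C(B(D,z))$ extends to a morphism. We identify Picard varieties with Jacobians by choosing base points. By the rigidity lemma and the Albanese property,
\[
\cO_C(B(D,z)) = \beta(\cO_X(D)) + \alpha(z)
\]
for a homomorphism $\beta: J_X \to J_C$ and a morphism $\alpha: C \to J_C$.

We claim that $\beta$ is surjective. If not, let $\pi$ be the projection of $J_C$ onto the nonzero quotient $J_C/\beta(J_X)$. The image under $\pi$ of the class of a block equals $\pi\alpha(z)$ for each point $z$ of that block. If $\pi\alpha$ were constant, then $\pi(\cO_C(\Gamma_N))$ would not depend on $N$, contrary to Lemma \ref{Gamma}. So $\pi\alpha$ has finite fibers, and each block lies in one of them.

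Now fix a general $z$. Since $n \ge 2$, there is a point $z' \ne z$ which belongs to $B(D,z)$ for a dense set of $D$. Then $\Theta$ is invariant under translation by $\gamma^t(z'-z)$, and so $\gamma^t(z'-z) = 0$. But $\ker \gamma^t$ is finite, and as $g \ge 2$, a nonzero point of $J_C$ has at most two expressions of the form $z'-z$. This contradicts the generality of $z$, and proves the claim.

It follows that $\dim \beta(\Theta) \ge g-1$. So the blocks containing a fixed general point $z$ move in dimension at least $g-1$. Each block contains only finitely many points, so letting $z$ vary adds one to this dimension.
\end{proof}

\section{A lemma of Terracini type}

Regard $\cc^n$ as an algebra under the coordinatewise product. For subspaces $S$ and $T$, let $ST$ be the span of all products. A subspace has {\it full support} if no coordinate vanishes on it, and it is then spanned by its invertible elements. The {\it stabilizer} of $S$ is the subalgebra $\{ v : vS \subset S \}$. Every unital subalgebra of $\cc^n$ consists of the vectors which are constant on the parts of some partition of the coordinates.

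We use the following linear version of Kneser's theorem. It is due to Mirandola and Z\'emor \cite{MZ}, after Hou, Leung and Xiang \cite{HLX} for field extensions. We recall the proof, which is short.

\begin{lemma} \label{Kneser}
If $S, T \subset \cc^n$ have full support and the stabilizer of $ST$ is $\cc$, then
\[
\dim ST \ge \dim S + \dim T - 1.
\]
\end{lemma}

\begin{proof}
First, for any two subspaces with $1 \in S \cap T$, we find a unital subalgebra $H$ and an $H$-module $V$ such that
\[
S \subset V \subset ST, \qquad \dim V + \dim H \ge \dim S + \dim T.
\]
For invertible $s \in S$, put $S' = S + sT$ and $T' = T \cap s^{-1}S$. Both contain $1$, the sum of the dimensions is unchanged, and $S'T' \subset ST$. If $T' \ne T$ for some $s$, we conclude by induction on $\dim T$. Otherwise $ST \subset S$, and we take $V = S$ and let $H$ be the algebra generated by $T$.

In the situation of the lemma we may assume that $1 \in S$. For each invertible $t \in T$, the pair $(S, t^{-1}T)$ yields $H_t$ and $V_t$ with $tS \subset tV_t \subset ST$. There are finitely many subalgebras, so a single $H$ occurs for a set of $t$ which spans $T$. The corresponding $H$-modules $tV_t$ have sum $ST$. Hence $H = \cc$, and the inequality follows.
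\end{proof}

Let $M$ be a line bundle on $C$ and $\Lambda \subset H^0(C,M)$ a subspace. Write $\Lambda(-D)$ for the space of sections in $\Lambda$ which vanish on $D$. For general $N$ and $j \ge 0$, put
\[
c_j = \dim \Lambda(-j\Gamma_N) - \dim \Lambda(-(j+1)\Gamma_N).
\]
Thus $c_0$ is the number of conditions imposed by $\Gamma_N$.

\begin{proposition} \label{Terracini}
Suppose that $c_0 < A$. Then for each $j \ge 0$, either $c_{j+1} = 0$ or
\[
c_{j+1} \le c_j - (g-1).
\]
\end{proposition}

\begin{proof}
By induction we may assume that $c_j < A$. Suppose that $c_{j+1} \ne 0$. Fix a general $N_0 \in \Omega$ and write $\Gamma = \Gamma_{N_0}$. Let $I_j$ be the image of $\Lambda(-j\Gamma)$ in $H^0(M(-j\Gamma)|_\Gamma)$, so that $\dim I_j = c_j$. Near $N_0$, the points $z_1(N), \ldots, z_A(N)$ of $\Gamma_N$ are holomorphic functions of $N$. Let
\[
T \ \subset \ \bigoplus_{i} T_{z_i} C \ = \ H^0(\cO_\Gamma(\Gamma))
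\]
be the image of the differential of $(z_1, \ldots, z_A)$ at $N_0$. We claim that
\begin{equation} \label{product}
T \cdot I_{j+1} \subset I_j.
\end{equation}

Choose a local coordinate $t_i$ and a trivialization of $M$ at $z_i(N_0)$, and put $u_i(N) = t_i(z_i(N))$. The spaces $\Lambda(-(j+1)\Gamma_N)$ have constant dimension near $N_0$. So any element of $\Lambda(-(j+1)\Gamma)$ extends to a holomorphic family $\sigma_N \in \Lambda$, given locally by
\[
\sigma_N = b_i(N,t_i) \, (t_i - u_i(N))^{j+1}.
\]
For a tangent vector $\xi$ at $N_0$, the derivative $\xi(\sigma_N)$ belongs to $\Lambda$, and
\[
\xi(\sigma_N) = -(j+1) \, \xi(u_i) \, b_i(N_0,0) \, t_i^{\,j} + O(t_i^{\,j+1}).
\]
This proves (\ref{product}).

Using these trivializations, we view $T$ and $S = I_{j+1}$ as subspaces of $\cc^A$. Both are nonzero and depend algebraically on $N_0$. Since $\cZ$ is irreducible and $N_0$ is general, both have full support. The stabilizer of $ST$ defines a partition of $\Gamma$. This partition does not depend on the trivializations, so after shrinking $\Omega$ it gives a system of blocks. Denoting by $S_B$ and $T_B$ the projections to the coordinates of a block $B$, we have
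\[
ST = \bigoplus_B S_B T_B,
\]
and each summand has stabilizer $\cc$.

If the blocks were single points, then $ST = \cc^A$, contradicting (\ref{product}) and $c_j < A$. So Lemma \ref{blocks} applies, and by generic smoothness $\dim T_B \ge g$ for each $B$. By (\ref{product}) and Lemma \ref{Kneser},
\[
c_j \ \ge \ \sum_B (\dim S_B + g-1) \ \ge \ c_{j+1} + g-1. \qedhere
\]
\end{proof}

\section{Stability on an arbitrary curve}

We can now prove the restriction theorem.

\begin{theorem} \label{restriction}
Let $\cL$ be a generating line bundle on $X \times C$. If
\[
h \ge \max \{ 2A, \ 3A-2g+2 \},
\]
then $R = p_* \cL$ is stable.
\end{theorem}

\begin{proof}
The number $A$ is unchanged when $\cL$ is twisted by a line bundle from $C$. So Lemma \ref{Gamma} gives $A \ge g$ for any $h$, and the hypothesis implies $h \ge 2g$. With $e = g-1$, it also gives
\begin{equation} \label{hyp}
r > A, \qquad r \ge 2A-e, \qquad r \ge 3A-3e.
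\end{equation}

Suppose that $F \subset R$ is a subbundle of rank $f$ and degree $-a$, with $0<f<r$ and
\begin{equation} \label{destab}
ar \le Af.
\end{equation}
Then $a<A$. Choose a general pair $(x,N)$, put $\Gamma = \Gamma_N$, and let $c_0, c_1, \ldots$ be the numbers attached to $\Lambda = F_x$. Their sum is $f$. By Lemma \ref{secant} we have $c_0 \le a < A$, so Proposition \ref{Terracini} applies. In particular the sequence $c_j$ is nonincreasing, and $a \ge c_0 \ge 1$.

Consider the subsheaf
\[
V = \ker \left[ F \to p_*(\cL|_{X \times 2\Gamma}) \right],
\]
which has rank $v = f-c_0-c_1$. The target of this map is a successive extension of line bundles $\cL^z$ of degree zero. So the image of $F$ has nonpositive degree, and $\deg V \ge -a$. Moreover, $V$ is contained in the direct image of $\cL \otimes q^*\cO_C(-2\Gamma)$, whose invariants are $h-2A$ and $A$.

We claim that $v \le a$. Otherwise $c_1 \ne 0$, so $c_1 \le a-e$ and $v \ge f-2a+e$. Also $h-2A \ge 0$ and $\mu(V) \ge -a/v > -1$. By Lemma \ref{nef},
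\[
a(h-2A) \ge Av \ge A(f-2a+e).
\]
Hence $ar = ah-ae \ge Af + (A-a)e > Af$, contrary to (\ref{destab}).

Therefore $f = c_0+c_1+v < 3a$, and (\ref{destab}) gives $r<3A$. By Lemma \ref{Gamma}, the line bundle $\cL_x(-3\Gamma)$ is general of degree $h-3A \le g-2$, so it has no sections. Thus $f = c_0+c_1+c_2$. According as one, two or three of these numbers are nonzero, Proposition \ref{Terracini} gives
\[
f \le a, \qquad f \le 2a-e \qquad \text{or} \qquad f \le 3a-3e.
\]
Since $r \le Af/a$ and $a<A$, we get $r \le A$, $r<2A-e$ or $r<3A-3e$ respectively. Each of these contradicts (\ref{hyp}).
\end{proof}

\noindent {\it Proof of Theorem \ref{every}}. \ Apply Theorem \ref{restriction} to the line bundle of Lemma \ref{jets}. For $k \ge 1$ we have $A \ge 4g$, so the hypothesis reads $d-m \ge 3A-2g+2$. \qed

\begin{remark} \label{sharp}
(i) For $k=0$ we have $A=g$, and Theorem \ref{restriction} recovers the stability of $R^0(L)$ for $d \ge 2g+1$. In this case the bound is sharp: if $L = K_C(x+y)$, then $R^0(L)$ contains the syzygy bundle of $K_C$, and both have slope $-2$.

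(ii) The assumption that $\cL$ is generating cannot be omitted. Let $\pi: C \to X$ be a double cover of an elliptic curve, with $\pi_* \cO_C = \cO_X \oplus \delta^{-1}$. Let $\cL$ be the pullback of the Poincar\'e bundle of $X$, twisted by $q^*\pi^*M$ for a line bundle $M$ of large degree. Then $R$ is the sum of the Fourier--Mukai transforms of $M$ and $M \otimes \delta^{-1}$. These have degree $-1$ and different ranks, so $R$ is not semistable.
\end{remark}

\section{The Ein--Niu bound on a general curve}

We return to the notation of the introduction, and fix $r \ge A = gm^2$. Write
\[
r = g(\ell-1)+\rho, \qquad 0 \le \rho < g.
\]

Let $C_0$ be the nodal curve obtained by attaching elliptic curves $E_1, \ldots, E_g$ to $P = \pp^1$ at distinct points $p_1, \ldots, p_g$. We take $p_j$ as the origin of $E_j$. Choose a projective smoothing $\cC$ of $C_0$ over $\mathrm{Spec}\, \cc[[t]]$ with regular total space, and a section $x_0$ meeting $P$. Products below are taken over this base. Since $C_0$ is of compact type, the line bundles of degree zero on every component are parameterized by an abelian scheme $\cJ$, with special fiber $\prod_j \Pic^0(E_j)$ (\cite{BLR}, Chapter 9). There is a universal bundle on $\cC \times \cJ$, which we take to be trivial along $x_0 \times \cJ$.

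The Abel map $z \mapsto \cO(z-x_0)$ of the generic fiber extends to a morphism $\alpha: \cC \to \cJ$, because $\cC$ is regular and the fibers of $\cJ$ contain no rational curves. It contracts $P$ to the origin. If a section $z$ meets $E_j$, then $\cO_{\cC}(z-x_0+E_j)$ has degree zero on every component. So on $E_j$, the map $\alpha$ is the isomorphism $z \mapsto \cO_{E_j}(z-p_j)$ onto the $j$-th factor.

Let $\cQ$ be the pullback of the universal bundle to $\cC \times \cC$ under $\mathrm{id} \times (-m\alpha)$. By the seesaw principle, on the generic fiber $C$ we have
\begin{equation} \label{Qgeneric}
\cQ \cong p^*\cO_C(mx_0) \otimes q^*\cO_C(mx_0) \otimes \cO(-m\Delta).
\end{equation}
Its restriction $\cQ_0$ to the special fiber is trivial on $P \times C_0$, on $C_0 \times P$, and on $E_i \times E_j$ for $i \ne j$. On $E_j \times E_j$ it is the pullback of the normalized Poincar\'e bundle under $\mathrm{id} \times [-m]$. We will deduce Theorem \ref{general} from the following vanishing statement.

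\begin{theorem} \label{vanishing}
Let $M_0$ be any line bundle on $C_0$ of degree $\rho-1$ on $P$ and degree $\ell$ on each $E_j$. Then there is a vector bundle $U_0$ on $C_0$, of rank $r$ and with $\chi(U_0) = A$, such that
\[
H^0(C_0 \times C_0, \ \cQ_0 \otimes p^*U_0 \otimes q^*M_0) = 0.
\]
\end{theorem}

We need some standard facts on elliptic curves (\cite{At}, \cite{Mu}; see also \cite{Po}, Chapter 14).

\begin{proposition} \label{elliptic}
Let $V$ be a semistable bundle of rank $n$ and degree $b$ on an elliptic curve $E$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item If $n$ divides $b$, then $V$ is a successive extension of line bundles of degree $b/n$.
\item If $b>0$, then $H^1(E, V \otimes \eta) = 0$ for all $\eta \in \Pic^0(E)$, and the Fourier--Mukai transform $\widehat{V}$ is a semistable bundle of rank $b$ and degree $-n$. The transforms of the translates of $V$ are the bundles $\widehat{V} \otimes \eta$ with $\eta \in \Pic^0(E)$. \qed
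\end{enumerate}
\end{proposition}

For each $j$, let $V_j$ be a semistable bundle of rank $r$ and degree $A$ on $E_j$, and put
\[
G_j = [-m]^* \widehat{V_j}.
\]
This is a semistable bundle of rank $A$ and slope $-m^2r/A = -r/g$, whose fiber at $p_j$ is $H^0(V_j)$. Let $W$ be a vector space of dimension $A$. The next lemma shows that the bundles $G_j$ can be glued in an arbitrary way. Its hypothesis is the source of the bound $r \ge A$.

\begin{lemma} \label{gluing}
Suppose that $H^0(V_j(-p_j)) = 0$ for all $j$, and let $\varphi_j: W \to H^0(V_j)$ be any isomorphisms. Let $G$ be the bundle on $C_0$ obtained by gluing $W \otimes \cO_P$ to each $G_j$ by $\varphi_j$. Then there is a vector bundle $U_0$ of rank $r$ on $C_0$ with $\chi(U_0) = A$ and
\[
q_*(\cQ_0 \otimes p^*U_0) \cong G.
\]
\end{lemma}

\begin{proof}
By assumption, evaluation embeds $H^0(V_j)$ as a subspace $S_j$ of dimension $A$ in $V_j|_{p_j}$. Choose a complement $S_j'$, and define $U_j$ by the elementary transformation
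\[
0 \to U_j(-p_j) \to V_j \to V_j|_{p_j}/S_j' \to 0.
\]
The second map is an isomorphism on global sections, so $U_j(-p_j)$ has no cohomology. We have $V_j \subset U_j$, and the map $V_j|_{p_j} \to U_j|_{p_j}$ has kernel $S_j'$. Thus $S_j$ is identified with a subspace of $U_j|_{p_j}$, and $V_j$ is the sheaf of sections of $U_j$ whose value at $p_j$ lies in $S_j$.

On $P$, take the bundle
\[
U_P = (W \otimes \cO_P) \oplus \cO_P(-1)^{\oplus (r-A)}.
\]
Let $U_0$ be obtained by gluing $U_P$ to each $U_j$ by an isomorphism of fibers which restricts to $\varphi_j: W \to S_j$.

We compute the cohomology of $U_0 \otimes \cQ_0^z$ for $z \in C_0$. If $z \notin E_i$, then $\cQ_0^z$ is trivial on $E_i$, and we may divide by the subsheaf $U_i(-p_i)$ without changing the cohomology. The same holds for $z = p_i$. For $z \in P$ this leaves $U_P$, so $H^0 = W$ and $H^1 = 0$.

For $z \in E_j$ it leaves $U_0|_{P \cup E_j}$. Let $U'$ be the kernel of the surjection from this sheaf onto $\cO_P(-1)^{\oplus (r-A)}$. By the choice of the gluing, there is an exact sequence
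\[
0 \to W \otimes \cO_P(-p_j) \to U' \to V_j \to 0.
\]
Since $\cQ_0^z$ is trivial on $P$ and $\cO_P(-1)$ has no cohomology, we obtain
\[
H^i(C_0, U_0 \otimes \cQ_0^z) \cong H^i(E_j, V_j \otimes \cQ_0^z).
\]

So $H^1$ vanishes for every $z$, and $\chi(U_0) = A$. Hence $q_*(\cQ_0 \otimes p^*U_0)$ is locally free and commutes with base change. The isomorphisms above come from maps of sheaves on the first factor, so they hold in families. They identify the direct image with $W \otimes \cO_P$ on $P$ and with $G_j$ on $E_j$. At $z = p_j$ the two descriptions differ by $\varphi_j$, up to a nonzero scalar, which does not affect the glued bundle.
\end{proof}

\noindent {\it Proof of Theorem \ref{vanishing}}. \ Put $M_j = M_0|_{E_j}$. The bundles $V_j(-p_j)$ and $G_j \otimes M_j(-p_j)$ are semistable, of slopes $A/r-1 \le 0$ and $-\rho/g \le 0$. After replacing $V_j$ by a general translate, we may assume that neither has a nonzero section. This is automatic for negative slope, and for slope zero it follows from Proposition \ref{elliptic} and the surjectivity of $[-m]^*$ on $\Pic^0(E_j)$.

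The bundle $G_j \otimes M_j$ has positive degree $m^2(g-\rho)$. After trivializing $M_j$ at $p_j$, evaluation therefore embeds $H^0(G_j \otimes M_j)$ as a subspace
\[
H_j \subset G_j|_{p_j} = H^0(V_j), \qquad \dim H_j = m^2(g-\rho).
\]
Write $W = \bigoplus_{i \in \zz/g} W_i$ with $\dim W_i = m^2$. Choose the isomorphisms $\varphi_j$ so that
\[
\varphi_j^{-1}(H_j) = \bigoplus_{i \notin \{ j+1, \ldots, j+\rho \}} W_i,
\]
and let $U_0$ and $G$ be as in Lemma \ref{gluing}. By the projection formula, it suffices to show that $H^0(C_0, G \otimes M_0) = 0$.

A section of $G \otimes M_0$ restricts to a section $s$ of $W \otimes \cO_P(\rho-1)$ with $s(p_j) \in \varphi_j^{-1}(H_j)$ for all $j$. The component of $s$ in each $W_i$ vanishes at $\rho$ of the points $p_j$, so $s=0$. The restriction to $E_j$ is then a section of $G_j \otimes M_j(-p_j)$, and it vanishes too. \qed

\medskip

\noindent {\it Proof of Theorem \ref{general}}. \ By Theorem \ref{every} and Remark \ref{sharp} (i), only finitely many degrees have to be considered. So we may fix $d$, and hence $r \ge A$. Semistability is an open condition and the relative Picard variety is proper. Thus the curves on which $R^k(L)$ is semistable for all $L$ of degree $d$ form an open subset of the moduli space of curves. As this space is irreducible, it is enough to show that the geometric generic fiber $C$ of $\cC$ has this property.

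Let $L$ be a line bundle of degree $d$ on $C$. It is defined over a finite extension of $\cc((t))$, and we pull back $\cC$, $\cJ$ and $\cQ$ to the valuation ring of that extension. The line bundle $M = L(-mx_0)$ has degree
\[
r+g-1 = g\ell + \rho - 1.
\]
There are sections of $\cC$ through every component of $C_0$, and $\cJ$ is proper. Hence $M$ extends to a line bundle on $\cC$ whose restriction $M_0$ to $C_0$ has the degrees required in Theorem \ref{vanishing}.

Let $U_0$ be given by that theorem. Deformations of a vector bundle along a family of curves are unobstructed, so by Grothendieck's existence theorem $U_0$ extends to $\cC$. Let $U$ be the resulting bundle on $C$, and put $R = R^k(L)(mx_0)$. By (\ref{Qgeneric}), Lemma \ref{jets} and semicontinuity,
\[
H^0(C, R \otimes U) = H^0(C \times C, \ \cQ \otimes p^*U \otimes q^*M) = 0.
\]
On the other hand,
\[
\chi(R \otimes U) = r \, \chi(U) + r \deg R = rA - rA = 0.
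\]
A subbundle $F \subset R$ with $\mu(F) > \mu(R)$ would satisfy $\chi(F \otimes U) > 0$, and would give a nonzero section of $R \otimes U$. So $R^k(L)$ is semistable. \qed

\begin{remark}
In view of Proposition \ref{DuSun} and Theorems \ref{general} and \ref{every}, semistability in the range (\ref{ENbound}) can fail only on special curves of genus $g \ge 3$, with $k \ge 1$ and
\[
A < r < 3A-3g+3, \qquad r \ne 2A.
\]
We do not know whether it ever fails there.
\end{remark}

\end{document}
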